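\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Support theorems for semilinear radiation fields without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baskin and S\'a Barreto showed that the radiation field of a critical semilinear wave equation in $\R^3$ controls the support of smooth, compactly supported, radial data. For analytic nonlinearities we extend this to non-radial, rapidly decaying data of finite energy whose spherical harmonic components are $O(e^{-\omega(\ell)})$, where $\int^\infty\omega(\lambda)^{2/3}\lambda^{-5/3}\,d\lambda=\infty$. This condition is weaker than quasi-analyticity, and it yields Helgason's theorem for convex sets on a dense space of test functions. For the associated differential inequality the condition is both necessary and sufficient.
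\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove support theorems for the radiation fields of critical semilinear wave equations when the data are not radial. Symmetry is replaced by regularity in the angular variables alone.

We study the Cauchy problem
\begin{equation}\label{CP}
\Box u+f(u)=0\ \text{ in }\R\times\R^3,\qquad u[0]=(\phi,\psi)\in\cH=\dot H^1(\R^3)\times L^2(\R^3),
\end{equation}
where $\Box=\p_t^2-\Delta$ and $u[t]=(u(t),\p_tu(t))$. The nonlinearity $f(u)=uf_0(|u|^2)$ satisfies hypotheses (A1)--(A5) of Baskin and S\'a Barreto \cite{BS}, the model being $|u|^4u$. We use only the following consequences of those hypotheses:
\begin{enumerate}
\item[(F1)] $f_0$ is smooth and real, $|f(u)|\le C|u|^5$, and $|f'(u)|\le C|u|^4$;
\item[(F2)] the solution belongs to the space $X$ of functions $v\in L^5(\R;L^{10}(\R^3))$ for which $v[t]$ is bounded and continuous in $\cH$.
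\end{enumerate}
Property (F2) comes from the work of Shatah--Struwe \cite{SS} and Bahouri--G\'erard \cite{BG}; see \cite[Section 3]{BS}. The sign of $f$ plays no other role.

For test data the forward and backward radiation fields are
\[
\cL_\pm(\phi,\psi)(s,\theta)=\lim_{r\to\infty}r\,(\p_tu)(s\pm r,r\theta),\qquad (s,\theta)\in\R\times\Sph,
\]
and they are extended in \cite{BS} to maps $\cH\to L^2(\R\times\Sph)$. When $f=0$, the field $\cL_+(0,\psi)$ is a derivative of the Radon transform of $\psi$. Helgason's theorem \cite{Hel} then says that a rapidly decaying $\psi$ is supported in $|z|\le R$ if $\cL_+(0,\psi)$ vanishes for $s<-R$. S\'a Barreto \cite{SB} obtained a version of this for linear waves on asymptotically Euclidean manifolds. Theorem 1.1 of \cite{BS} gives the same conclusion for \eqref{CP} when $\psi\in C_0^\infty(\R^3)$ is radial. That paper leaves open the cases of radial $L^2$ data and of non-radial data, and doubts that the latter holds in general.

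Solutions whose radiation fields vanish in this way have since been studied under the name of weakly non-radiative solutions. For the focusing quintic equation, Duyckaerts, Kenig and Merle \cite{DKM} classified the radial ones. Without symmetry, C\^ote and Laurent \cite{CL2} showed that the small ones form an infinite-dimensional manifold. Alexakis, Schlue and Shao \cite{ASS} and Alexakis and Shao \cite{AS} proved uniqueness from infinity when there is no radiation on at least half of null infinity, which corresponds to $R\le0$. The closest non-radial result is that of Lei, Ren and Yang \cite{LRY}. For compactly supported data they obtain vanishing when $R<0$. For $R\geq0$ they obtain it only outside a hyperboloid through the boundary of the support, and they identify the lack of pseudoconvexity as the obstruction. For linear equations with time-dependent potentials this obstruction is real \cite{K,AB,Ho2}.

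To state our results, call a positive function $\omega\in C^1(0,\infty)$ a \emph{weight} if
\begin{equation}\label{weight}
\tfrac12\le\lambda\omega'(\lambda)/\omega(\lambda)\le1,
\end{equation}
and set $\omega(0)=0$. Let $\Pi_\ell$ be the projection onto spherical harmonics of degree $\ell$, and put
\[
\|(\phi,\psi)\|_\rho^2=\int_{|z|>\rho}\big(|\nabla\phi|^2+|\psi|^2\big)\,dz,\qquad D_\rho=\{(t,z):|z|>\rho+|t|\}.
\]
We say that $d\in\cH$ is \emph{of class $\omega$ in $|z|>R$} if $\|\Pi_\ell d\|_R\le Ce^{-c\omega(\ell)}$ for some $C,c>0$ and all $\ell$. This requires no smoothness in $|z|$ beyond finite energy, and radial data belong to every class. The relevant condition on the weight is
\begin{equation}\label{div}
\int_1^\infty\Big(\frac{\omega(\lambda)}{\lambda}\Big)^{2/3}\,\frac{d\lambda}{\lambda}=\infty.
\end{equation}

\begin{thm}\label{main}
Suppose that $f_0$ is real analytic, $R>0$, and $\omega$ is a weight satisfying \eqref{div}. Let $d_1,d_2\in\cH$ be of class $\omega$ in $|z|>R$, with $\|d_1-d_2\|_\rho=O(\rho^{-N})$ for every $N$. Then $d_1=d_2$ in $|z|>R$ if and only if
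\begin{equation}\label{agree}
\cL_+d_1=\cL_+d_2\ \text{ for }s<-R,\qquad \cL_-d_1=\cL_-d_2\ \text{ for }s>R.
\end{equation}
If $d_j=(0,\psi_j)$, the condition on $\cL_-$ may be omitted. In particular, if $(0,\psi)$ is rapidly decaying and of class $\omega$, and $\cL_+(0,\psi)=0$ for $s<-R$, then $\psi=0$ in $|z|>R$.
\end{thm}

The data may be large, and only their difference has to decay. No fixed power of $\rho$ would suffice; see Remark \ref{decay}.

The weight $\omega(\lambda)=\lambda$ corresponds to analyticity in the angles. More generally, $\omega(\lambda)=\lambda/\log^\beta(e^{2\beta}+\lambda)$ satisfies \eqref{div} exactly when $\beta\le\frac32$, whereas it is quasi-analytic only when $\beta\le1$. The theorem therefore applies to bump functions. Let
\[
\cD_\omega=\{\psi\in C_0^\infty(\R^3):\ |\hat\psi(\zeta)|\le Ce^{-c\omega(|\zeta|)}\text{ for some }C,c>0\}.
\]
For $1<\beta\le\frac32$, Ingham's construction \cite{I} provides mollifiers in $\cD_\omega$, so this space is dense in $C_0^\infty(\R^3)$. On it we obtain a nonlinear Paley--Wiener theorem for arbitrary convex sets.

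\begin{cor}\label{convex}
Let $f$ and $\omega$ be as in Theorem \ref{main} and let $\psi_1,\psi_2\in\cD_\omega$. Let $K$ be a nonempty compact convex set and $h_K(\theta)=\max_{z\in K}z\cdot\theta$. Then $\supp(\psi_1-\psi_2)\subset K$ if and only if $\cL_+(0,\psi_1)=\cL_+(0,\psi_2)$ for $s<-h_K(\theta)$.
\end{cor}

When $f$ is only smooth, the flow need not preserve these classes. A different argument gives the next result, which applies to every nonlinearity considered in \cite{BS}.

\begin{thm}\label{smooth}
Let $R>0$ and $\psi\in L^2(\R^3)$, and suppose that $\cL_+(0,\psi)=0$ for $s<-R$. Then $\psi=0$ in $|z|>R$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\psi$ is radial;
\item[(b)] $\psi$ has compact support, and $(0,\psi)$ is of class $\omega$ in $|z|>R$ for a weight with $\int_1^\infty\omega(\lambda)^2\lambda^{-3}\,d\lambda=\infty$.
\end{enumerate}
\end{thm}

Part (a) answers the $L^2$ question of \cite{BS}. It is essentially the channel of energy argument of \cite{DKM}, and we claim no novelty for it. Part (b) covers all compactly supported data that are analytic in the angles.

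The proof of Theorem \ref{main} rests on a uniqueness result for differential inequalities, and for those \eqref{div} is the exact threshold.

\begin{thm}\label{sharp}
Let $\omega$ be a weight and $R>0$. Then \eqref{div} holds if and only if every complex-valued $u\in C_0^\infty(\R\times\R^3)$ satisfying
\[
|\Box u|\le|u|^5\ \text{ in }D_R,\qquad \sup_t\|\Pi_\ell u[t]\|_{R+|t|}\le Ce^{-\omega(\ell)}\ \text{ for all }\ell,
\]
vanishes in $D_R$.
\end{thm}

The counterexamples in Theorem \ref{sharp} solve $\Box u+Q(t,z)|u|^4u=0$ in $D_R$ with $|Q|\le1$. We do not prove that \eqref{div} is necessary for the autonomous equation \eqref{CP}, nor that the condition in Theorem \ref{smooth}(b) is optimal.

The idea that regularity in some of the variables can replace pseudoconvexity is due to Tataru \cite{T}, Robbiano--Zuily \cite{RZ} and H\"ormander \cite{Ho1}, whose theorems are local and assume partial analyticity of the coefficients. Carleman weights that are constant on hyperboloids appear in \cite{IK,ASS,AS}. Here we use one such weight on all of $D_R$, and apply the estimate to each spherical harmonic only beyond a hyperboloid that depends on its degree. The convexity of the weight then compensates for the lack of pseudoconvexity, and \eqref{div} is what keeps the weight from blowing up.

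Section \ref{sec:linear} collects linear estimates, and Section \ref{sec:uc} proves unique continuation from null infinity. Section \ref{sec:analytic} deduces Theorem \ref{main} and Corollary \ref{convex}. Theorems \ref{smooth} and \ref{sharp} are proved in Sections \ref{sec:smooth} and \ref{sec:sharp}. An appendix shows that angular regularity persists. Since $c\omega$ is a weight satisfying the same integral conditions as $\omega$, we take $c=1$ whenever convenient.

\section{Exterior estimates for the linear wave equation}\label{sec:linear}

We write $z=r\theta$ and $\Lambda=-\Delta_{\Sph}$, and let $\Omega_1,\Omega_2,\Omega_3$ be the generators of rotations about the coordinate axes. The Strichartz estimate \cite{GV} reads
\begin{equation}\label{str}
\|v\|_X:=\sup_t\|v[t]\|_\cH+\|v\|_{L^5L^{10}}\le C\big(\|v[0]\|_\cH+\|\Box v\|_{L^1L^2}\big).
\end{equation}
If $v\in X$ and $\Box v\in L^1L^2$, then $v$ is asymptotic in energy to free waves as $t\to\pm\infty$. Its radiation fields $\cR_\pm v$ depend linearly on $v$ and satisfy
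\begin{equation}\label{rad}
\lim_{t\to\pm\infty}\|v[t]\|_{\rho+|t|}^2=2\int_{\mp s>\rho}\int_{\Sph}|\cR_\pm v|^2\,d\theta\,ds;
\end{equation}
see \cite{F} and \cite[Theorem 1.1]{CL1}. For a solution of \eqref{CP} we have $\cL_\pm u[0]=\cR_\pm u$ by \cite[Section 3]{BS}.

Given $d=(\phi,\psi)$, let $J_\rho d$ agree with $d$ in $|z|>\rho$, with first component harmonic and second component zero in $|z|<\rho$. This operator commutes with rotations, and an expansion in spherical harmonics gives $\|J_\rho d\|_\cH\le\sqrt2\,\|d\|_\rho$. The trace theorem and scaling then give
\begin{equation}\label{trace}
r^{1/2}\|\phi(r\,\cdot)\|_{L^4(\Sph)}\le C\|\nabla\phi\|_{L^2(|z|>r)},\qquad\phi\in\dot H^1(\R^3).
\end{equation}

\begin{lemma}\label{pot}
Let $V\in L^{5/4}L^{5/2}$ be matrix-valued, $d\in\cH$ and $F\in L^1L^2$. The problem $\Box v+Vv=F$, $v[0]=d$ has a unique solution in $X$, and $\|v\|_X\le C(\|d\|_\cH+\|F\|_{L^1L^2})$. Moreover, for all $\rho>0$,
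\[
\sup_t\|v[t]\|_{\rho+|t|}+\|v\|_{L^5L^{10}(D_\rho)}\le C\big(\|d\|_\rho+\|F\|_{L^1L^2(D_\rho)}\big).
\]
The constant depends only on the norm of $V$.
\end{lemma}

\begin{proof}
We have $\|Vv\|_{L^1L^2}\le\|V\|_{L^{5/4}L^{5/2}}\|v\|_{L^5L^{10}}$. Split $\R$ into finitely many intervals on which the norm of $V$ is small, and solve by iteration on each using \eqref{str}. By finite speed of propagation, $v|_{D_\rho}$ is unchanged if $d$ and $F$ are replaced by $J_\rho d$ and $1_{D_\rho}F$. This gives the last estimate.
\end{proof}

By (F1) and (F2), the lemma applies to solutions of \eqref{CP} and to differences of solutions.

Fix $R>0$. We parametrize $D_R$ by $(x,\tau,\theta)\in\R^2\times\Sph$, where
\begin{equation}\label{coord}
t=e^x\sinh\tau,\qquad r=R+e^x\cosh\tau,\qquad\text{and we set}\quad q=\frac{e^{2x}}{r^2}=(\cosh\tau+Re^{-x})^{-2}.
\end{equation}
Note that $0<q\le1$ and $0<\p_xq\le2Re^{-x}$.

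\begin{lemma}\label{square}
If $v\in X$ and $\Box v\in L^1L^2$, then for every $x_0\in\R$,
\[
\Big(\int_{x_0}^\infty\sup_\tau\, q\,r\,\|v(t,r\,\cdot)\|_{L^4(\Sph)}^2\,dx\Big)^{1/2}\le C\big(\|v[0]\|_\cH+\|\Box v\|_{L^1L^2}\big).
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality we may assume that $v$ is a free wave, with data $(\phi,\psi)$. Put $e(z)=|\nabla\phi|^2+|z|^{-2}|\phi|^2+|\psi|^2$, so that $\int e\le C\|v[0]\|_\cH^2$ by Hardy's inequality.

The function $v(t,r\,\cdot)$ depends only on the data in $r-|t|\le|z|\le r+|t|$, and $r\pm|t|=R+e^{x\pm|\tau|}$. Cut off the data by a function of $\log|z|$, and use conservation of energy and \eqref{trace}. For $x\ge x_0$ we obtain
\[
r\|v(t,r\,\cdot)\|_{L^4(\Sph)}^2\le C\int_{|\log|z|-x|\le|\tau|+C}e(z)\,dz.
\]
Since $q\le4e^{-2|\tau|}$, the supremum in the statement is at most $C\int e^{-2|\log|z|-x|}e(z)\,dz$. It remains to integrate in $x$.
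\end{proof}

\section{Unique continuation from null infinity}\label{sec:uc}

\begin{prop}\label{uc}
Let $R>0$ and let $\omega$ be a weight satisfying \eqref{div}. Suppose that $v\in X$, $\Box v\in L^1L^2$, and:
\begin{enumerate}
\item[(i)] $|\Box v|\le V(t,r)|v|$ in $D_R$, where $r^2V$ is bounded and $W(x)=\sup_\tau e^xrV$ belongs to $L^2(x_0,\infty)$ for every $x_0$;
\item[(ii)] $\sup_t\|v[t]\|_{\rho+|t|}=O(\rho^{-N})$ for every $N$;
\item[(iii)] $\|v[t]\|_{R+|t|}\to0$ as $t\to\pm\infty$;
\item[(iv)] $\sup_t\|\Pi_\ell v[t]\|_{R+|t|}\le Ce^{-\omega(\ell)}$ for all $\ell$.
\end{enumerate}
Then $v=0$ in $D_R$.
\end{prop}

Observe that $W$ is bounded, since $e^x\le r$. Let $w=rv$, and use the null coordinates $a=r-t$, $b=r+t$, in which $D_R=\{a,b>R\}$. Then
\begin{equation}\label{null}
\p_a\p_bw=S,\qquad S=\frac{\Lambda w}{(a+b)^2}-\frac r4\,\Box v.
\end{equation}
We first show that $w$ vanishes to infinite order at null infinity. In the next lemma, norms are taken in $L^2(\Sph)$.

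\begin{lemma}\label{flat}
In $D_R$ we have $\|w\|+\|\p_aw\|+\|\p_bw\|+\|r\Box v\|\le C_Nr^{-N}$ for every $N$.
\end{lemma}

\begin{proof}
Let $m=\min(a,b)$. By \eqref{trace}, (ii) and (iv),
\begin{equation}\label{apriori}
\|w\|\le C_Nr^{1/2}m^{-N},\qquad\|\Pi_\ell w\|\le Cr^{1/2}e^{-\omega(\ell)}.
\end{equation}
As $\omega(\ell)\ge\omega(1)\sqrt\ell$, it follows that $\|\Lambda^kw\|\le C_kr^{1/2}$ for all $k$.

Suppose that for some $\sigma\ge-\frac12$ we have
\begin{equation}\label{boot}
\|w\|\le C_Nr^{-\sigma}m^{-N}\quad\text{for all }N.
\end{equation}
This is true for $\sigma=-\frac12$. Using $\|\Lambda w\|\le\|w\|^{1-1/k}\|\Lambda^kw\|^{1/k}$ with $k$ large, together with (i), we obtain
\begin{equation}\label{Sbound}
\|S\|\le C_Nr^{-\sigma-7/4}m^{-N}\quad\text{for all }N.
\end{equation}
In particular $S$ is integrable in $a$, in $b$, and jointly.

By \eqref{null}, $\p_aw+\int_b^\infty S\,db'$ does not depend on $b$. Restrict this function to a slice $t=T$ and let $T\to+\infty$. The integral tends to zero uniformly. The term $\p_aw$ tends to zero in $L^2(a>R)$ by (iii), because $\int_\rho^\infty\|\p_rw\|^2dr\le\int_{|z|>\rho}|\p_rv|^2dz$. The same argument applies to $\p_bw$ as $T\to-\infty$. Since $w\to0$ along $a=b\to\infty$, we conclude that
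\[
\p_aw=-\int_b^\infty S\,db',\qquad\p_bw=-\int_a^\infty S\,da',\qquad w=\int_a^\infty\!\!\int_b^\infty S\,db'\,da'.
\]

For $\kappa,N>1$ and $a\le b$, the inequality $\min(a',b')^{-N}\le a'^{-N}+b'^{-N}$ gives
\[
\int_a^\infty\!\!\int_b^\infty(a'+b')^{-\kappa}\min(a',b')^{-N}\,db'\,da'\le Cb^{1-\kappa}a^{1-N},
\]
and the case $b\le a$ is symmetric. Hence \eqref{boot} holds with $\sigma+\frac34$ in place of $\sigma$. By induction \eqref{boot} and \eqref{Sbound} hold for every $\sigma$, and the lemma follows.
\end{proof}

Next we construct the Carleman weight. Let $\nu$ be the inverse function of $\omega$, so that $1\le h\nu'(h)/\nu(h)\le2$. The substitution $h=\omega(\lambda)$ shows that \eqref{div} is equivalent to
\begin{equation}\label{div2}
\int_1^\infty\big(h\,\nu(h)^2\big)^{-1/3}\,dh=\infty.
\end{equation}

\begin{lemma}\label{H}
Let $x_0\in\R$, $A>0$ and $W\in L^2\cap L^\infty(x_0,\infty)$. For arbitrarily large values of $p_0$ there is a function $H$ on $[x_0,\infty)$ such that $p=H'$ is bounded and locally Lipschitz, $H(x_0)=0$, $p(x_0)=p_0$, and almost everywhere
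\begin{equation}\label{Hprop}
W^2\le p'\le p^2,\qquad pp'\ge Ae^{-x}\nu(5H)^2.
\end{equation}
\end{lemma}

\begin{proof}
After changing $A$ we may take $x_0=0$. Let $A_1=10^4A$. For every large $h_0$ we shall construct $h$ with $h(0)=h_0$, with $h'\ge h_0$ bounded and locally Lipschitz, and with
\begin{equation}\label{hprop}
h'h''\ge A_1e^{-x}\nu(h)^2,\qquad h''\le\tfrac12(h')^2.
\end{equation}
Given such an $h$, put $H=h-h_0+\int_0^x\int_0^{x'}W^2$. For large $h_0$ we have $H\le2h$, so $\nu(5H)\le100\,\nu(h)$, and \eqref{Hprop} follows.

Let $\eps>0$ be small, independently of $h_0$. We begin with the solution of
\[
h'=\frac{1}{3\eps}e^{-x/3}\big(h\,\nu(h)^2\big)^{1/3},\qquad\text{that is,}\qquad\eps\int_{h_0}^{h(x)}\big(y\,\nu(y)^2\big)^{-1/3}dy=1-e^{-x/3}.
\]
By \eqref{div2} this solution is global and bounded, so $h'/h\to0$ as $x\to\infty$. At $x=0$ we have $h'/h\ge\nu(1)^{2/3}/(3\eps)>1$. Let $x_1$ be the first point at which $h'=h$. On $[0,x_1]$ we have $h'\ge h$, and so
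\[
\frac{h''}{h'}=-\frac13+\frac{h'}{3h}\Big(1+\frac{2h\nu'(h)}{\nu(h)}\Big)\in\Big[\frac{2h'}{3h},\ \frac{5h'}{3h}\Big].
\]
Thus $h'h''\ge\frac{2}{81}\eps^{-3}e^{-x}\nu(h)^2$. This proves \eqref{hprop} on $[0,x_1]$ when $\eps$ is small and $h_0$ is large.

Let $h_1=h(x_1)=h'(x_1)$. The differential equation gives $e^{-x_1}\nu(h_1)^2=27\eps^3h_1^2$. For $x=x_1+y$, $y\ge0$, we discard the solution above and continue $h$ by
\[
h'=h_1(2-e^{-y/2}).
\]
Then $h\le h_1(1+2y)$, and for small $\eps$,
\[
A_1e^{-x}\nu(h)^2\le27A_1\eps^3h_1^2\,e^{-y}(1+2y)^4\le\tfrac12h_1^2e^{-y/2}\le h'h''.
\]
Finally $h''\le\frac12h_1\le\frac12(h')^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uc}]
In the coordinates \eqref{coord},
\[
\p_x^2w-\p_\tau^2w-q\Lambda w=g,\qquad g=-e^{2x}r\,\Box v,\qquad|g|\le W(x)\,q^{1/2}|w|.
\]
From now on, norms and inner products are those of $L^2(\R_\tau\times\Sph)$, and primes denote $x$-derivatives. Put
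\[
\mu_\ell(x)=\|q^{1/2}\Pi_\ell w\|^2,\qquad\mu=\sum_\ell\mu_\ell,\qquad\Lambda_\ell=\ell(\ell+1).
\]
Then $\|g\|^2\le W^2\mu$. Since $qr\le e^x/\cosh\tau$, it follows from \eqref{apriori} that
\begin{equation}\label{mul}
\mu_\ell(x)\le Ce^xe^{-2\omega(\ell)}.
\end{equation}

Fix $x_0\in\R$, and take $H$ from Lemma \ref{H} with $A=8R$ and $p_0\ge1$. The constants below do not depend on $H$. Define $x_\ell\ge x_0$ by $5H(x_\ell)=\omega(\ell)$. For $x\ge x_\ell$ we have $\ell\le\nu(5H)$, and hence
\begin{equation}\label{convexity}
\Lambda_\ell\,q'\le4Re^{-x}\ell^2\le\tfrac12pp'.
\end{equation}

The function $y=e^H\Pi_\ell w$ satisfies
\[
y''-\p_\tau^2y+p^2y-\Lambda_\ell qy=G+2py'+p'y,\qquad G=e^H\Pi_\ell g.
\]
Consider
\[
E(x)=\|y'\|^2+\|\p_\tau y\|^2+p^2\|y\|^2-\Lambda_\ell\|q^{1/2}y\|^2.
\]
By Lemma \ref{flat}, the norms of $w$, $w'$, $\p_\tau w$ and $g$ are $O(e^{-Nx})$ for every $N$, while $H$ grows linearly. So $E(x)\to0$ as $x\to\infty$, and the energy identity for the one-dimensional wave equation applies. It gives
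\[
E'=4p\|y'\|^2+2\operatorname{Re}\langle G+p'y,y'\rangle+2pp'\|y\|^2-\Lambda_\ell\langle q'y,y\rangle.
\]
Because $p'\le p^2$, the first two terms together are at least
\[
-\frac{1}{4p}\|G+p'y\|^2\ge-\frac1{2p}\|G\|^2-\frac12pp'\|y\|^2.
\]
With \eqref{convexity} we obtain $E'\ge pp'\|y\|^2-\frac1{2p}\|G\|^2$ for $x\ge x_\ell$. We integrate over $[x_\ell,\infty)$, using $q\le1$ and $-E\le\Lambda_\ell\|q^{1/2}y\|^2$. The result is
\begin{equation}\label{carl}
\int_{x_\ell}^\infty pp'e^{2H}\mu_\ell\,dx\le\Lambda_\ell e^{2H(x_\ell)}\mu_\ell(x_\ell)+\int_{x_0}^\infty\frac{e^{2H}}{2p}\|\Pi_\ell g\|^2\,dx.
\end{equation}

On $[x_0,x_\ell]$ we use \eqref{mul} instead. From $p\ge1$ we get $e^x\le e^{x_0}e^H$, and from $p'\le p^2$ we get $p\le p_0e^H$. Therefore
\begin{align*}
\int_{x_0}^{x_\ell}pp'e^{2H}\mu_\ell\,dx+\Lambda_\ell e^{2H(x_\ell)}\mu_\ell(x_\ell)&\le C(p_0^2+\Lambda_\ell)\,e^{5H(x_\ell)-2\omega(\ell)}\\
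&=C(p_0^2+\Lambda_\ell)\,e^{-\omega(\ell)}.
\end{align*}
Combine this with \eqref{carl} and sum over $\ell$. The quantity $I=\int_{x_0}^\infty pp'e^{2H}\mu\,dx$ is finite by Lemma \ref{flat}, and
\[
I\le Cp_0^2+\int_{x_0}^\infty\frac{W^2}{2p}\,e^{2H}\mu\,dx\le Cp_0^2+\tfrac12I,
\]
since $W^2\le p'$. Thus $I\le2Cp_0^2$.

Now let $x_0<x'<x''$. On $[x',x'']$ we have $H\ge p_0(x'-x_0)$. For large $p_0$, \eqref{Hprop} also gives $pp'\ge1$ there. Hence
\[
\int_{x'}^{x''}\mu\,dx\le2Cp_0^2\,e^{-2p_0(x'-x_0)}.
\]
Letting $p_0\to\infty$, we find that $\mu=0$ for $x>x_0$. As $x_0$ was arbitrary, $v=0$ in $D_R$.
\end{proof}

\section{Support theorems for analytic nonlinearities}\label{sec:analytic}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_j$ be the solution with data $d_j$, and let $v=u_1-u_2$. Lemma \ref{pot} gives
\begin{equation}\label{diff}
\sup_t\|v[t]\|_{\rho+|t|}\le C\|d_1-d_2\|_\rho.
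\end{equation}
If $d_1=d_2$ in $|z|>R$, then \eqref{agree} follows from \eqref{diff} and \eqref{rad}.

Conversely, assume \eqref{agree}. We verify the hypotheses of Proposition \ref{uc}. Condition (ii) follows from \eqref{diff}, and (iii) follows from \eqref{rad}. Proposition \ref{persist} gives (iv), with $\omega$ replaced by a positive multiple.

For (i), let $B_j=r^{1/2}\|u_j(t,r\,\cdot)\|_{L^\infty(\Sph)}$. By (F1) we may take $V=Cr^{-2}(B_1^4+B_2^4)$. Let $\tilde u_j$ be the function given by Proposition \ref{persist}. The embedding $W^{1,4}(\Sph)\subset L^\infty(\Sph)$ shows that in $D_R$,
\[
B_j\le Cr^{1/2}\Big(\|\tilde u_j(t,r\,\cdot)\|_{L^4(\Sph)}+\sum_k\|\Omega_k\tilde u_j(t,r\,\cdot)\|_{L^4(\Sph)}\Big).
\]
By \eqref{trace} the $B_j$ are bounded, and so is $r^2V$. Moreover $(e^xrV)^2=q(r^2V)^2\le Cq(B_1^2+B_2^2)$. Lemma \ref{square}, applied to $\tilde u_j$ and $\Omega_k\tilde u_j$, shows that $W\in L^2(x_0,\infty)$. Hence $v=0$ in $D_R$, and $d_1=d_2$ in $|z|>R$.

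If $d_j=(0,\psi_j)$, then $v$ is odd in $t$, so the two conditions in \eqref{agree} are equivalent by \eqref{rad}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
We first check that $(0,\psi)$ is of class $\omega$ whenever $\psi\in\cD_\omega$. Let $\psi$ be supported in $|z|\le\rho$. On the ball $|\zeta|\le\ell/(e^2\rho)$, the function $\hat\psi$ differs from its Taylor polynomial of degree $\ell-1$ by at most $\|\psi\|_{L^1}(\rho|\zeta|)^\ell/\ell!\le Ce^{-\ell}$. The projection $\Pi_\ell$ annihilates this polynomial and commutes with the Fourier transform. Therefore
\[
\|\Pi_\ell\psi\|_{L^2}\le C\ell^{3/2}e^{-\ell}+C\|\hat\psi\|_{L^2(|\zeta|>\ell/(e^2\rho))}\le Ce^{-c\omega(\ell)}.
\]

The space $\cD_\omega$ is translation invariant, and replacing $\psi$ by $\psi(\cdot+z_0)$ replaces the radiation field by $\cL_+(0,\psi)(s-z_0\cdot\theta,\theta)$. By Theorem \ref{main}, $\psi_1-\psi_2$ is supported in the ball $|z-z_0|\le R$ if and only if the two fields agree for $s<-R-z_0\cdot\theta$. To finish, note that $K$ is the intersection of the closed balls containing it, and that $h_K(\theta)$ is the infimum of $R+z_0\cdot\theta$ over those balls.
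\end{proof}

\begin{remark}\label{decay}
The decay hypothesis in Theorem \ref{main} cannot be reduced to a fixed power. Let $f(u)=|u|^4u$ and $n\ge1$. By the Cauchy--Kovalevskaya theorem there is a real analytic solution of $\Delta y=y^5$ near $0\in\R^3$ with $y=z_1^n$ and $\p_{z_3}y=0$ on $z_3=0$. It vanishes to order $n$ at the origin. For large $R$, its Kelvin transform $\phi(z)=|z|^{-1}y(z/|z|^2)$ is a nonzero stationary solution in $|z|>R$. Extend $\phi$ to an element of $\dot H^1$. Then $(\phi,0)$ is of class $\omega(\lambda)=\lambda$ in $|z|>R$, and $\|(\phi,0)\|_\rho=O(\rho^{-n-1/2})$. By \eqref{rad}, condition \eqref{agree} holds with $d_1=(\phi,0)$ and $d_2=0$.
\end{remark}

\section{Support theorems for smooth nonlinearities}\label{sec:smooth}

We begin with the linear equation. The next estimate comes from the classical Cormack--Deans inversion formula \cite{D}, whose derivation we recall. Here $P_\ell$ denotes the Legendre polynomial.

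\begin{lemma}\label{cormack}
Let $0<\rho<\rho'$, let $\psi\in L^2(\R^3)$ be supported in $|z|\le\rho'$, and let $F$ be the forward radiation field of the free wave with data $(0,\psi)$. Then
\[
\|\Pi_\ell\psi\|_{L^2(|z|>\rho)}\le2\exp\Big(\ell\sqrt{2(\rho'-\rho)/\rho}\Big)\,\|\Pi_\ell F\|_{L^2(s<-\rho)}.
\]
For $\ell=0$ the inequality holds, with constant $2$, for all $\psi\in L^2(\R^3)$.
\end{lemma}

\begin{proof}
By density and orthogonality we may take $\psi=\psi_\ell(r)Y(\theta)$, where $\psi_\ell\in C_0^\infty(0,\rho')$ and $Y$ is a spherical harmonic of degree $\ell$. The Radon transform of $\psi$ has the form $g(\sigma)Y(\theta)$, where $g$ is supported in $[-\rho',\rho']$, has the parity of $\ell$, and is orthogonal to polynomials of degree less than $\ell$. Kirchhoff's formula gives $F(-\sigma,\theta)=\frac12G(\sigma)Y(\theta)$ with $G=-g'/(2\pi)$.

By the Radon inversion formula and the Funk--Hecke theorem,
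\[
r\psi_\ell(r)=-\frac1{4\pi}\int_{-r}^rg''(\sigma)P_\ell(\sigma/r)\,d\sigma.
\]
The integrand is even and its integral over $\R$ vanishes. Hence
\[
r\psi_\ell(r)=\frac1{2\pi}\int_r^\infty g''(\sigma)P_\ell(\sigma/r)\,d\sigma=G(r)+\int_r^{\rho'}r^{-1}P_\ell'(\sigma/r)\,G(\sigma)\,d\sigma.
\]
The last kernel is nonnegative on $\rho<r<\sigma<\rho'$, and its integral in either variable is at most $P_\ell(\rho'/\rho)-1$. Schur's test gives $\|r\psi_\ell\|_{L^2(r>\rho)}\le P_\ell(\rho'/\rho)\|G\|_{L^2(\sigma>\rho)}$. Now use $P_\ell(\cosh\eta)\le e^{\ell\eta}$ and $\cosh\eta\ge1+\eta^2/2$. For $\ell=0$ the constant does not depend on $\rho'$, so the last assertion follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $N(\rho)=\|\psi\|_{L^2(|z|>\rho)}$, a continuous function which tends to zero at infinity. Let $v_0$ be the free wave with data $(0,\psi)$. For $s<-R$ we have $\cR_+v_0=\cR_+(v_0-u)$. By \eqref{rad} and Lemma \ref{pot}, applied first to $v_0-u$ and then to $u$,
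\begin{equation}\label{quintic}
\|\cR_+v_0\|_{L^2(s<-\rho)}\le C\|f(u)\|_{L^1L^2(D_\rho)}\le CN(\rho)^5,\qquad\rho\ge R,
\end{equation}
with $C$ independent of $\rho$.

In case (a), Lemma \ref{cormack} gives $N(\rho)\le CN(\rho)^5$ for all $\rho\ge R$. By continuity, $N(R)=0$.

In case (b), let $R\le\rho<\rho'$ and $\lambda\ge1$. For $\ell\le\lambda$ we apply Lemma \ref{cormack} to $1_{|z|<\rho'}\psi$, whose linear radiation field differs from $\cR_+v_0$ by at most $N(\rho')$ in $L^2$. For $\ell>\lambda$ we use the regularity hypothesis. With \eqref{quintic} this gives
\begin{equation}\label{three}
N(\rho)\le C\exp\Big(\lambda\sqrt{2(\rho'-\rho)/R}\Big)\big(N(\rho)^5+N(\rho')\big)+Ce^{-\omega(\lambda)/2}.
\end{equation}

Suppose that $N(R)>0$. For large $k$ choose $\rho_k>R$ with $N(\rho_k)=e^{-5^k}$, and $\lambda_k$ with $\omega(\lambda_k)=4\cdot5^k$. The sequence $\rho_k$ is increasing, and it is bounded because $\psi$ has compact support. Applying \eqref{three} with $(\rho,\rho',\lambda)=(\rho_k,\rho_{k+1},\lambda_k)$, we find that $\lambda_k\sqrt{2(\rho_{k+1}-\rho_k)/R}\ge3\cdot5^k$ for large $k$. By \eqref{weight}, $\omega(\lambda)/\lambda$ is nonincreasing and $\lambda_{k+1}\le25\lambda_k$. Hence
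\[
\rho_{k+1}-\rho_k\ge c\Big(\frac{\omega(\lambda_k)}{\lambda_k}\Big)^2\ge c'\int_{\lambda_k}^{\lambda_{k+1}}\frac{\omega(\lambda)^2}{\lambda^3}\,d\lambda.
\]
Summing over $k$ contradicts the boundedness of $\rho_k$.
\end{proof}

\section{Sharpness of the condition on the weight}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
If \eqref{div} holds, apply Proposition \ref{uc} with $V=\sup_\theta|u|^4$, which is bounded and has bounded support.

Suppose now that the integral in \eqref{div} converges. We superpose separated solutions of increasing frequency, in the manner of Kumano-go \cite{K}. By scaling we may take $R=1$. Introduce the conformal coordinates
\[
a=\tan\frac{\xi-\eta}2,\qquad b=\tan\frac{\xi+\eta}2.
\]
In $D_1$ we have $\xi>\pi/2$, and the part of $D_1$ where $\xi\le2\pi/3$ is bounded. Moreover
\begin{equation}\label{einstein}
r\,\Box(w/r)=-4\cos^2\frac{\xi-\eta}2\,\cos^2\frac{\xi+\eta}2\,\Big(\p_\xi^2w-\p_\eta^2w-\frac{\Lambda w}{\sin^2\xi}\Big).
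\end{equation}

Set
\[
\ell_k=2^k,\qquad g_k=2\omega(\ell_k),\qquad\delta_k=A(g_k/\ell_k)^{2/3},
\]
where $A$ is a large constant. Then $\sqrt2\,g_k\le g_{k+1}\le2g_k$, $g_k\ge c\ell_k^{1/2}$, and $\ell_k\delta_k\to\infty$. Our assumption implies $\sum\delta_k<\infty$. Let
\[
\xi_k=\frac{2\pi}3-\sum_{j\ge k}\delta_j,\qquad I_k=[\xi_k,\xi_k+\ell_k^{-1}],\qquad\sigma_k^2=\frac{\ell_k(\ell_k+1)}{\sin^2\xi_k}.
\]
We consider only $k\ge k_0$, with $k_0$ large depending on $A$. In particular $\xi_k\ge7\pi/12$ and the intervals $I_k$ are disjoint.

For $\ell\in\{\ell_k,\ell_k+1\}$ put $Q_\ell(\xi)=\ell(\ell+1)/\sin^2\xi-\sigma_k^2$. On $[\pi/2,3\pi/4]$ this function is increasing and $O(\ell_k^2)$. It vanishes at a point $\xi^\ell\in[\xi_k-C/\ell_k,\xi_k]$, and $Q_\ell\ge c\ell_k^2(\xi-\xi_k)$ for $\xi\ge\xi_k$. Let $y_\ell$ be the real solution of
\[
y_\ell''=Q_\ell y_\ell,\qquad y_\ell(\xi^\ell)=1,\qquad y_\ell(3\pi/4)=0.
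\]
It is positive and decreasing on $[\xi^\ell,3\pi/4)$. We compare it with solutions of constant coefficient equations, using $Q_\ell\le C\ell_k^2$ for a lower bound, and $Q_\ell\ge c\ell_k^2\delta_k$ on $[\xi_k+\delta_k/2,3\pi/4]$ for an upper bound. Since $\ell_k\delta_k^{3/2}=A^{3/2}g_k$, we can fix $A$ so that
\begin{equation}\label{airy}
y_\ell\ge c\ \text{ on }I_k,\qquad y_\ell\le e^{-c\ell_k\delta_k^{3/2}}\le e^{-20g_k}\ \text{ on }[\xi_{k+1},3\pi/4].
\end{equation}
The equation and the mean value theorem give $|y_\ell'|\le C\ell_k^2y_\ell$ on $[\xi^\ell,2\pi/3]$.

On $[\pi/2,\xi^\ell]$, the function $\mathcal E=(y_\ell')^2+(1-Q_\ell)y_\ell^2$ satisfies $|\mathcal E'|\le\big(1+Q_\ell'/(1-Q_\ell)\big)\mathcal E$. Hence $\mathcal E\le C\ell_k^6$ there. It follows that each derivative of $y_\ell$ is bounded on $[\pi/2,2\pi/3]$ by a power of $\ell_k$.

Let $\chi_k(\xi)$ be a smooth cutoff equal to $1$ to the left of $I_{k+1}$ and to $0$ to its right, with $\chi_k^{(j)}=O(\ell_k^j)$. Define $u=r^{-1}\sum_{k\ge k_0}w_k$, where
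\[
w_k=e^{-g_k}\chi_k(\xi)\,e^{i\sigma_k\eta}\big(y_{\ell_k}(\xi)P_{\ell_k}(\theta_3)+i\,y_{\ell_k+1}(\xi)P_{\ell_k+1}(\theta_3)\big).
\]
The series converges with all derivatives on $\overline{D_1}$ and vanishes for $\xi\ge2\pi/3$. So $u$ extends to an element of $C_0^\infty(\R\times\R^3)$. It satisfies $\|\Pi_\ell u[t]\|_{1+|t|}\le Ce^{-\omega(\ell)}$, because $g_k=2\omega(\ell_k)$.

By \eqref{einstein}, $\Box u$ vanishes in $D_1$ unless $\xi\in I_{k+1}$ for some $k\ge k_0$. For such $\xi$, \eqref{airy} gives
\[
|\Box u|\le C\ell_k^Ce^{-21g_k}.
\]
It remains to bound $|u|$ from below there. On $[-1,1]$, the Christoffel--Darboux identity
\[
(\ell+1)(P_{\ell+1}'P_\ell-P_\ell'P_{\ell+1})=\sum_{j\le\ell}(2j+1)P_j^2\ge1
\]
and the bound $|P_j'|\le j^2$ imply that $|P_\ell|+|P_{\ell+1}|\ge(\ell+1)^{-3}$. Thus $|w_{k+1}|\ge c\ell_k^{-3}e^{-g_{k+1}}$ on $I_{k+1}$.

The other terms are much smaller on $I_{k+1}$. Indeed $w_j=0$ for $j<k$, $|w_k|\le2e^{-21g_k}$, and $\sum_{j\ge k+2}|w_j|\le e^{-6g_{k+1}/5}$. Therefore $|u|\ge e^{-3g_k}$ there. If $k_0$ is large, we conclude that $|\Box u|\le|u|^5$ throughout $D_1$, and that $u$ does not vanish identically in $D_1$.
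\end{proof}

\appendix

\section{Persistence of angular regularity}

The proof below combines approximation by finitely many harmonics with the familiar device of applying the analytic implicit function theorem along a group orbit; compare \cite{A}.

\begin{prop}\label{persist}
Let $f_0$ be real analytic, let $\omega$ be a weight, and let $u\in X$ solve \eqref{CP} with data of class $\omega$ in $|z|>R$. Then there is $\tilde u\in X$, equal to $u$ in $D_R$, such that $\Omega_k\tilde u\in X$, $\Box\tilde u\in L^1L^2$ and $\Box\Omega_k\tilde u\in L^1L^2$ for $k=1,2,3$, and
\[
\sup_t\|\Pi_\ell\tilde u[t]\|_\cH\le Ce^{-c\omega(\ell)}.
\]
\end{prop}

\begin{proof}
Let $\chi=1_{D_R}$ and $d=J_Ru[0]$. We may assume that $\|\Pi_\ell d\|_\cH\le Ce^{-\omega(\ell)}$. Let $\tilde u$ solve $\Box\tilde u=-\chi f(u)$ with data $d$. Then $\tilde u=u$ in $D_R$, so $\tilde u$ solves the rotation invariant equation
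\begin{equation}\label{trunc}
\Box v+\chi f(v)=0.
\end{equation}
Fix $k$, and let $U_\alpha=e^{\alpha\Omega_k}$ denote rotation by the angle $\alpha$. Lemma \ref{pot}, applied to $U_\alpha\tilde u-\tilde u$, gives
\[
\|U_\alpha\tilde u-\tilde u\|_X\le C\|U_\alpha d-d\|_\cH\le C|\alpha|.
\]
Hence $\Omega_k\tilde u\in L^5L^{10}$, and $\Box\Omega_k\tilde u=-\chi f'(\tilde u)\Omega_k\tilde u\in L^1L^2$. By \eqref{str}, $\Omega_k\tilde u\in X$.

We next construct a holomorphic solution map near $d$. Regard functions as $\R^2$-valued and complexify all spaces. For $Z=X$, $\cH$ or $L^1L^2$, let $Z_\Omega$ be the space of $v\in Z$ with $\Omega_1v,\Omega_2v,\Omega_3v\in Z$. By \eqref{trace} and the embedding $W^{1,4}(\Sph)\subset L^\infty(\Sph)$, we have $\|v\|_{L^\infty(D_R)}\le C\|v\|_{X_\Omega}$.

The map $f$ extends holomorphically to a complex neighborhood of a closed ball in $\R^2$ containing $\tilde u(D_R)$. There $|f^{(j)}(\zeta)|\le C|\zeta|^{5-j}$ for $j\le2$. It follows that $v\mapsto\chi f(v)$ is a bounded holomorphic map from a ball about $\tilde u$ in $X_\Omega$ into $(L^1L^2)_\Omega$.

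The potential $V=\chi f'(\tilde u)$ and its derivatives $\Omega_kV$ lie in $L^{5/4}L^{5/2}$. So Lemma \ref{pot} and difference quotients in $\alpha$ show that $\Box h+Vh=F$, $h[0]=0$ has a unique solution $h\in X_\Omega$ for every $F\in(L^1L^2)_\Omega$. The implicit function theorem therefore applies to the Duhamel form of \eqref{trunc}. It gives $\delta>0$ and a bounded, Lipschitz, holomorphic map
\[
\cS:\{d'\in\cH_\Omega:\|d'-d\|_{\cH_\Omega}<\delta\}\to X_\Omega,\qquad\cS(d)=\tilde u,
\]
such that $\cS(d')$ solves \eqref{trunc} with data $d'$. It takes real data to real solutions.

Let $d_n=\sum_{\ell\le n}\Pi_\ell d$. On the range of $\Pi_\ell$ in $\cH$, the operator $\Omega_k$ is skew-adjoint with norm at most $\ell$. Let $\alpha\in\mathbb C$ satisfy $|\alpha|\le\eps\omega(n)/n$. Then $|\alpha|\ell\le\eps\omega(\ell)$ for $\ell\le n$, and so
\[
\|e^{\alpha\Omega_k}d_n-d\|_{\cH_\Omega}\le C\sum_{\ell\le n}(1+\ell)\big(e^{\eps\omega(\ell)}-1\big)e^{-\omega(\ell)}+C\sum_{\ell>n}(1+\ell)e^{-\omega(\ell)}.
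\]
By dominated convergence we can fix $\eps>0$ so that this is less than $\delta/2$ for all large $n$.

Put $u_n=\cS(d_n)$. The function $\alpha\mapsto\cS(e^{\alpha\Omega_k}d_n)$ is holomorphic and uniformly bounded on the disc $|\alpha|\le\eps\omega(n)/n$. For real $\alpha$ it equals $U_\alpha u_n$, by uniqueness for \eqref{trunc}. Cauchy's estimates give
\[
\|\Omega_k^ju_n\|_X\le Cj!\,\Big(\frac{n}{\eps\omega(n)}\Big)^j,\qquad j\ge0.
\]

If $y\in\cH$ lies in the range of $\Pi_n$, then $\sum_k\|\Omega_ky\|^2=n(n+1)\|y\|^2$. By the spectral theorem and Jensen's inequality, $\max_k\|\Omega_k^jy\|\ge(n/\sqrt3)^j\|y\|$. Taking $j=\lfloor\eps\omega(n)/5\rfloor$, we obtain
\[
\sup_t\|\Pi_nu_n[t]\|_\cH\le C\Big(\frac{\sqrt3\,j}{\eps\omega(n)}\Big)^j\le Ce^{-\eps\omega(n)/5}.
\]
Finally $\|\tilde u-u_n\|_X\le C\|d-d_n\|_{\cH_\Omega}\le Ce^{-\omega(n)/2}$. Adding the last two estimates completes the proof.
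\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} S. Alexakis, V. Schlue and A. Shao, \emph{Unique continuation from infinity for linear waves}, Adv. Math. 286 (2016), 481--544.

\bibitem{AS} S. Alexakis and A. Shao, \emph{Global uniqueness theorems for linear and nonlinear waves}, J. Funct. Anal. 269 (2015), 3458--3499.

\bibitem{AB} S. Alinhac and M. S. Baouendi, \emph{A non uniqueness result for operators of principal type}, Math. Z. 220 (1995), 561--568.

\bibitem{A} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. 121 (1999), 131--175.

\bibitem{BS} D. Baskin and A. S\'a Barreto, \emph{Radiation fields for semilinear wave equations}, arXiv:1208.2743.

\bibitem{CL1} R. C\^ote and C. Laurent, \emph{Concentration close to the cone for linear waves}, arXiv:2109.08434.

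\bibitem{CL2} R. C\^ote and C. Laurent, \emph{On the set of non radiative solutions for the energy critical wave equation}, arXiv:2406.14932.

\bibitem{D} S. R. Deans, \emph{Gegenbauer transforms via the Radon transform}, SIAM J. Math. Anal. 10 (1979), 577--585.

\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle, \emph{Classification of radial solutions of the focusing, energy-critical wave equation}, Camb. J. Math. 1 (2013), 75--144.

\bibitem{F} F. G. Friedlander, \emph{Radiation fields and hyperbolic scattering theory}, Math. Proc. Cambridge Philos. Soc. 88 (1980), 483--515.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995), 50--68.

\bibitem{Hel} S. Helgason, \emph{The Radon transform}, second edition, Birkh\"auser, Boston, 1999.

\bibitem{Ho1} L. H\"ormander, \emph{On the uniqueness of the Cauchy problem under partial analyticity assumptions}, in Geometrical optics and related topics, Birkh\"auser, Boston, 1997, 179--219.

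\bibitem{Ho2} L. H\"ormander, \emph{A counterexample of Gevrey class to the uniqueness of the Cauchy problem}, Math. Res. Lett. 7 (2000), 615--624.

\bibitem{I} A. E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. 9 (1934), 29--32.

\bibitem{IK} A. D. Ionescu and S. Klainerman, \emph{Uniqueness results for ill-posed characteristic problems in curved space-times}, Comm. Math. Phys. 285 (2009), 873--900.

\bibitem{K} H. Kumano-go, \emph{On an example of non-uniqueness of solutions of the Cauchy problem for the wave equation}, Proc. Japan Acad. 39 (1963), 578--582.

\bibitem{LRY} Z. Lei, X. Ren and Z. Yang, \emph{Radiation of the energy-critical wave equation with compact support}, arXiv:2202.02045.

\bibitem{RZ} L. Robbiano and C. Zuily, \emph{Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients}, Invent. Math. 131 (1998), 493--539.

\bibitem{SB} A. S\'a Barreto, \emph{A support theorem for the radiation fields on asymptotically Euclidean manifolds}, arXiv:0709.3650.

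\bibitem{SS} J. Shatah and M. Struwe, \emph{Well-posedness in the energy space for semilinear wave equations with critical growth}, Internat. Math. Res. Notices (1994), 303--309.

\bibitem{T} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995), 855--884.

\end{thebibliography}

\end{document}
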